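\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mn}{\mathbb{N}}
\newcommand{\mt}{\mathbb{T}^N}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\vr}{\varrho}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vF}{\mathbf{F}}
\newcommand{\vG}{\mathbf{G}}
\newcommand{\vH}{\mathbf{H}}
\newcommand{\vpsi}{\boldsymbol{\psi}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathrm{d}}
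\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\ds}{\,\mathrm{d}\sigma}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}

\title{Strong solutions to the stochastic compressible Navier--Stokes system by a projected Picard iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Breit, Feireisl and Hofmanov\'a proved that the compressible Navier--Stokes system on the torus, driven by a nonlinear multiplicative noise, has a unique maximal strong pathwise solution, which persists as long as the velocity is bounded in $W^{2,\infty}$. We give a short proof of this theorem. The solution is found on the given probability space as the fixed point of a contraction. This map solves a linear transport equation, then solves a stochastic heat equation with constant coefficients, and then takes the nearest point in a Sobolev ball. One energy computation yields existence, uniqueness and the blow-up criterion. The proof works for data in $W^{s,2}$ with $s>\frac N2+2$, which is one derivative less than in the original theorem.
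\end{abstract}

\section{Introduction}

The mathematical study of randomly forced viscous fluids goes back to Bensoussan and Temam \cite{BT}. In the compressible case, weak martingale solutions were constructed by Breit and Hofmanov\'a \cite{BH} and by Smith \cite{Sm}. A weak solution that obeys the energy inequality agrees with a strong one during the life span of the latter \cite{BFHrel}. Strong solutions were shown to exist by Breit, Feireisl and Hofmanov\'a \cite{BFH}, see also the monograph \cite{BFHbook}. The purpose of this paper is to give an elementary proof of their theorem.

The density $\vr$ and the velocity $\vu$ are defined on the flat torus $\mt=(\R/2\pi\mathbb Z)^N$, $N=1,2,3$, and satisfy
\begin{align}
\D\vr+\Div(\vr\vu)\dt&=0,\label{P1}\\
\D(\vr\vu)+\big[\Div(\vr\vu\otimes\vu)+a\nabla\vr^\gamma\big]\dt&=\Div\mathbb S(\nabla\vu)\dt+\sum_{k\ge1}\vG_k(x,\vr,\vr\vu)\,\D W_k,\label{P2}\\
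\vr(0)=\vr_0,\qquad \vu(0)&=\vu_0.\label{P3}
\end{align}
Here $a>0$, $\gamma>1$, the $W_k$ are independent Brownian motions, and
\[
\mathbb S(\nabla\vu)=\mu\Big(\nabla\vu+\nabla^t\vu-\frac23\Div\vu\,\mathbb I\Big)+\lambda\Div\vu\,\mathbb I,\qquad\mu>0,\quad\lambda\ge0.
\]
We look for solutions that are classical in $x$ and live on the given stochastic basis, up to the explosion time of $\|\vu\|_{W^{2,\infty}}$. The result is Theorem \ref{thm:main}.

The proof in \cite{BFH} builds on work of Kim \cite{Kim} and of Glatt-Holtz and Vicol \cite{GHV}. The system is symmetrized, multiplied by a cut-off factor $\varphi(\|\vu\|_{W^{2,\infty}})$ and approximated by a Galerkin scheme. Tightness and Skorokhod's theorem produce a martingale solution. Pathwise uniqueness and the Gy\"ongy--Krylov lemma then lead back to the original probability space. For related equations, compactness has since been avoided. Tang and Wang \cite{TW} keep a cut-off factor, regularize the coefficients, prove that the regularized solutions converge in a weaker norm, and recover continuity in the strong norm by a further argument. Karlsen, Tang and Wang \cite{KTW} treat the compressible Euler system without martingale solutions. Del Sarto, Hieber and Z\"ochling \cite{DHZ} solve a compressible free boundary problem by a pathwise contraction, using Lagrangian coordinates and maximal regularity; their It\^o force is prescribed in the Lagrangian variables.

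In the deterministic theory one simply iterates, with a bound in a high norm and a contraction in a low norm, see Kato \cite{Kato} and Majda \cite{Majda}. Three things obstruct this method for \eqref{P1}--\eqref{P3}:
\begin{itemize}
\item The noise can push an iterate out of any ball in an arbitrarily short time, so a truncation is needed.
\item A cut-off factor that depends on a high norm is not Lipschitz in a low norm.
\item The viscous term $\vr^{-1}\Div\mathbb S(\nabla\vu)$ is quasilinear. If it is truncated, parabolicity is lost. If it is not, its Lipschitz constant with respect to $\vr$ is unbounded.
\end{itemize}

We remove these obstacles by two observations. The first is that one can truncate by the \emph{nearest point projection, taken in the low norm, onto a ball of the high norm}. This map is $1$-Lipschitz in the low norm. It also shrinks every Fourier coefficient, so it increases no Sobolev norm. The second is that, for large $\kappa$, the viscous operator differs from $\kappa\Delta$ by an operator whose principal part is strictly smaller than $\kappa\Delta$. We may therefore keep only $\kappa\Delta\vu$ on the left-hand side and truncate everything else. The deterministic iteration then works on the whole time interval. There is no regularized nonlinear problem and no limit to identify, and It\^o's formula is needed only for real-valued processes.

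Several ingredients are borrowed, in addition to the iteration of \cite{Kato,Majda}. Composing a convex projection with a step of the form ``fixed operator plus smaller remainder'' is how Lions and Stampacchia \cite{LS} solve variational inequalities. Truncating the difference between a quasilinear operator and a fixed one is familiar from parabolic SPDEs, see Hornung \cite{Hor}. As in \cite{BH,BFH}, we solve the continuity equation exactly for a given velocity, and as in \cite{GHV,BFH} we localize the initial data. The point that we have not seen elsewhere is the use of the projection as a cut-off compatible with both norms.

Section \ref{sec:pre} contains the linear tools and the statement. The fixed point is constructed in Section \ref{sec:proj}, and the theorem is deduced in Section \ref{sec:main}.

\section{Preliminaries and main result}\label{sec:pre}

Throughout, $T>0$ and an integer $s>\frac N2+2$ are fixed. Stopping times take values in $[0,T]$, and $\inf\emptyset=T$.

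\subsection{Analytic framework}

We write $\|\cdot\|_p$ and $\|\cdot\|_{m,p}$ for the norms of $L^p(\mt)$ and $W^{m,p}(\mt)$, for scalar and vector functions alike. We fix $c_*$ such that $\|v\|_{2,\infty}\le c_*\|v\|_{s,2}$. The scalar product of $W^{m,2}$ is $\langle\vv,\vz\rangle_m=\sum_{|\alpha|\le m}\int\partial^\alpha\vv\cdot\partial^\alpha\vz\dx$.

Let $(\vpsi_j)$ be the real trigonometric orthonormal basis of $L^2(\mt;\R^N)$. Let $\xi_j\in\mathbb Z^N$ be the frequency of $\vpsi_j$, and put $\hat v_j=\langle\vv,\vpsi_j\rangle_0$. Then
\begin{equation}\label{four}
\langle\vv,\vz\rangle_m=\sum_jp_{j,m}\hat v_j\hat z_j,\qquad
\|\nabla\vv\|_{m,2}^2=\sum_jp_{j,m}|\xi_j|^2\hat v_j^2,
\end{equation}
where $p_{j,m}=\sum_{|\alpha|\le m}\xi_j^{2\alpha}$ is comparable to $(1+|\xi_j|^2)^m$. In particular, $\langle\cdot,\cdot\rangle_m$ extends to $W^{m-1,2}\times W^{m+1,2}$.

We use two classical facts. The first is Moser's calculus, see \cite[Proposition 2.1]{Majda} or \cite[Chapter 13, \S3]{Taylor}. For $m\ge1$ and $|\alpha|\le m$,
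\begin{align}
\|vw\|_{m,2}&\le c\big(\|v\|_\infty\|w\|_{m,2}+\|w\|_\infty\|v\|_{m,2}\big),\label{M1}\\
\|\partial^\alpha(vw)-v\,\partial^\alpha w\|_2&\le c\big(\|\nabla v\|_\infty\|w\|_{m-1,2}+\|w\|_\infty\|v\|_{m,2}\big),\label{M2}\\
\|F(\cdot,v)\|_{m,2}&\le c(K)\,\|F\|_{C^m(\mt\times\{|y|\le K\})}\big(1+\|v\|_{m,2}\big)\quad\text{if }\|v\|_\infty\le K.\label{M3}
\end{align}
In \eqref{M3}, $v$ may be vector-valued and $F$ may depend on $x$. The estimate follows from the chain rule and the Gagliardo--Nirenberg bound $\|\partial^{\alpha_1}v\cdots\partial^{\alpha_l}v\|_2\le c\|v\|_\infty^{l-1}\|v\|_{m,2}$ for $\sum_i|\alpha_i|\le m$.

The second is the method of characteristics, see also \cite[Section II]{DL}. Let $\vw\in L^\infty(0,T;W^{1,\infty})$, $g\in L^1(0,T;L^2)$ and $\phi_0\in L^2$. Then the problem
\begin{equation}\label{T1}
\partial_t\phi+\vw\cdot\nabla\phi=g,\qquad\phi(0)=\phi_0,
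\end{equation}
has exactly one distributional solution in $L^\infty(0,T;L^2)$. It is obtained by integrating $g$ along the flow of $\vw$, it belongs to $C([0,T];L^2)$, and
\begin{equation}\label{T2}
\|\phi(t)\|_q\le e^{\int_0^t\|\Div\vw\|_\infty\ds}\Big(\|\phi_0\|_q+\int_0^t\|g\|_q\ds\Big),\qquad q\in\{2,\infty\}.
\end{equation}

\subsection{Stochastic framework}

Let $(\Omega,\mathfrak F,(\mathfrak F_t),\p)$ be a stochastic basis whose filtration is complete and right-continuous. The $W_k$ are independent $(\mathfrak F_t)$-Brownian motions, that is, the coordinates of a cylindrical Wiener process. As in \cite{BFH}, the functions $\vG_k:\mt\times[0,\infty)\times\R^N\to\R^N$ are of class $C^s$, and
\begin{equation}\label{G}
\vG_k(\cdot,0,0)=0,\qquad|\nabla^l\vG_k|\le\alpha_k\quad(1\le l\le s),\qquad\sum_k\alpha_k<\infty.
\end{equation}

The only stochastic equation that we solve directly is the heat equation
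\begin{equation}\label{heat}
\D\vz-\kappa\Delta\vz\dt=\vf\dt+\sum_k\vg_k\,\D W_k .
\end{equation}
For $\kappa>0$ and $\beta\ge1$, the norms that fit its energy balance are
\begin{equation}\label{norms}
[\vv]_m^2=\beta\|\vv\|_{m,2}^2+2\kappa\|\nabla\vv\|_{m,2}^2,\qquad
\tn{\vv}_m^2=\E\int_0^Te^{-\beta t}[\vv(t)]_m^2\dt .
\end{equation}
They are equivalent Hilbert norms on $W^{m+1,2}$ and on $L^2(\Omega\times(0,T);W^{m+1,2})$, respectively.

\begin{Lemma}\label{lem:heat}
Let $\vz(0)$ be $\mathfrak F_0$-measurable, let $\vf$, $\vg_k$ be progressively measurable, and let
\[
\E\Big[\|\vz(0)\|_{s,2}^2+\int_0^T\Big(\|\vf\|_{s-1,2}^2+\sum_k\|\vg_k\|_{s,2}^2\Big)\dt\Big]<\infty .
\]
Then \eqref{heat} has a unique adapted solution with paths in $C([0,T];W^{s,2})$. It satisfies $\tn{\vz}_s<\infty$ and, for $0\le m\le s$,
\begin{equation}\label{energy}
\tn{\vz}_m^2\le\E\|\vz(0)\|_{m,2}^2+\E\int_0^Te^{-\beta t}\Big(2\langle\vf,\vz\rangle_m+\sum_k\|\vg_k\|_{m,2}^2\Big)\dt .
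\end{equation}
\end{Lemma}

\begin{proof}
Each Fourier coefficient $\hat z_j$ is determined by a scalar linear equation, which is solved by variation of constants. By It\^o's formula,
\begin{equation}\label{ito}
\D\hat z_j^2+2\kappa|\xi_j|^2\hat z_j^2\dt=\Big(2\hat f_j\hat z_j+\sum_k\hat g_{k,j}^2\Big)\dt+2\hat z_j\sum_k\hat g_{k,j}\,\D W_k .
\end{equation}
The inequalities of Young, Burkholder--Davis--Gundy and Gronwall give
\[
\E\Big[\sup_{[0,T]}\hat z_j^2+|\xi_j|^2\int_0^T\hat z_j^2\dt\Big]\le c(\kappa,T)\,\E\Big[\hat z_j(0)^2+\int_0^T\Big(\frac{\hat f_j^2}{1+|\xi_j|^2}+\sum_k\hat g_{k,j}^2\Big)\dt\Big].
\]
The right-hand sides are summable with the weights $p_{j,s}$. Hence, almost surely, the series $\vz=\sum_j\hat z_j\vpsi_j$ converges in $W^{s,2}$ uniformly in $t$, and $\tn{\vz}_s<\infty$. To obtain \eqref{energy}, integrate \eqref{ito} against $p_{j,m}e^{-\beta t}$, take expectations and sum over $j$.
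\end{proof}

\subsection{Main result}

The notions of solution are those of \cite{BFH}.

\begin{Definition}[Local strong pathwise solution]\label{def:loc}
Let $\vr$, $\vu$ be progressively measurable $W^{s,2}$-valued processes, and let $\ft$ be a stopping time. We call $(\vr,\vu,\ft)$ a local strong pathwise solution if, almost surely,
\begin{itemize}
\item $\ft>0$;
\item $\vr\in C([0,\ft];W^{s,2})$ is strictly positive, and $\vu\in C([0,\ft];W^{s,2})\cap L^2(0,\ft;W^{s+1,2})$;
\item \eqref{P3} holds, and \eqref{P1}, \eqref{P2} hold in integrated form on $[0,t\wedge\ft]$ for all $t\in[0,T]$.
\end{itemize}
\end{Definition}

\begin{Definition}[Maximal strong pathwise solution]\label{def:max}
We call $(\vr,\vu,(\ft_R)_{R\in\mn},\ft)$ a maximal strong pathwise solution if every $(\vr,\vu,\ft_R)$ is a local strong pathwise solution, the $\ft_R$ increase to $\ft$ almost surely, and
\begin{equation}\label{blow}
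\ft_R<\ft\quad\text{and}\quad\sup_{t\in[0,\ft_R]}\|\vu(t)\|_{2,\infty}\ge R\qquad\text{on }[\ft<T].
\end{equation}
\end{Definition}

\begin{Theorem}\label{thm:main}
Let $s>\frac N2+2$ be an integer and assume \eqref{G}. Let $\vr_0$, $\vu_0$ be $\mathfrak F_0$-measurable $W^{s,2}$-valued random variables with $\vr_0>0$ almost surely. Then \eqref{P1}--\eqref{P3} has a maximal strong pathwise solution. It is unique: any two maximal solutions have the same life span $\ft$ and agree on $[0,\ft)$, almost surely.
\end{Theorem}

\begin{Remark}\label{rem:main}
For $s>\frac N2+3$ this is the main theorem of \cite{BFH}. There, the square integrability in Definition \ref{def:loc} is written as $\vu(\cdot\wedge\ft)\in L^2(0,T;W^{s+1,2})$. Read literally, this also asks that the terminal value lie in $W^{s+1,2}$ when $\ft<T$. Remark \ref{rem:literal} covers that reading too. Unlike most of the argument in \cite{BFH}, the proof below depends in an essential way on $\mu>0$.
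\end{Remark}

\subsection{Rewriting the equations as a transport--heat system}

Put $r=\log\vr$ and $r_0=\log\vr_0$. The logarithm is a homeomorphism from the strictly positive elements of the Banach algebra $W^{s,2}$ onto $W^{s,2}$. By \eqref{P1}, $\vr(\cdot,x)$ is continuously differentiable in time. So at each point $x$ the product rule has no It\^o correction, and $\D(\vr\vu)=\vr\,\D\vu-\vu\Div(\vr\vu)\dt$. Consequently, in the class of Definition \ref{def:loc} and for any $\kappa>0$, the system \eqref{P1}, \eqref{P2} is equivalent to
\begin{align}
\partial_tr+\vw\cdot\nabla r&=-\Div\vw,\label{S1}\\
\D\vu-\kappa\Delta\vu\dt&=\vH(r,\vw)\dt+\sum_k\vF_k(r,\vw)\,\D W_k\label{S2}
\end{align}
together with the relation $\vw=\vu$. Here
\begin{gather*}
\vH(r,\vw)=K_r\vw-\vw\cdot\nabla\vw-\nabla h(r),\qquad h(r)=\tfrac{a\gamma}{\gamma-1}e^{(\gamma-1)r},\\
K_r\vw=e^{-r}L\vw-\kappa\Delta\vw,\qquad L\vw=\Div\mathbb S(\nabla\vw)=\mu\Delta\vw+\nu\nabla\Div\vw,\qquad\nu=\lambda+\tfrac\mu3,\\
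\vF_k(r,\vw)=e^{-r}\vG_k(x,e^r,e^r\vw).
\end{gather*}
All that we use of \eqref{G} is its consequence
\begin{equation}\label{F}
\sum_k\|\vF_k\|_{C^s(Q)}^2<\infty\qquad\text{for every compact }Q\subset\mt\times\R\times\R^N .
\end{equation}

\subsection{Outline of the proof of Theorem \ref{thm:main}}

Given $\vw$, we solve \eqref{S1} for $r$ and then \eqref{S2} for $\vu$, and we write $\vu=\Phi\vw$. On fields that are bounded in $W^{2,\infty}$, the map $\Phi$ is a contraction in $\tn{\cdot}_0$ and satisfies a matching bound in $\tn{\cdot}_s$. We then replace the relation $\vw=\vu$ by $\vw=\Pi\vu$, where $\Pi$ is the projection onto a ball of $W^{s,2}$. A fixed point of $\Pi\Phi$ solves the original system until $\vu$ leaves the ball. The contraction estimate also gives uniqueness, and the bound in $\tn{\cdot}_s$ also gives the blow-up criterion.

\section{The projected system}\label{sec:proj}

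In this section $n\in\mn$ is fixed, and the $\mathfrak F_0$-measurable initial data satisfy
\begin{equation}\label{data}
\|r_0\|_{s,2}\le n,\qquad\|\vu_0\|_{s,2}\le n .
\end{equation}
Constants $c$ are deterministic. They may depend on $n$, $T$, $s$ and the coefficients of the system, but never on $\beta$.

\begin{Definition}[Admissible field]
The set $\A_n$ consists of all progressively measurable $\vw\in L^2(\Omega\times(0,T);W^{s+1,2})$ such that $\|\vw\|_{2,\infty}\le c_*n$ for almost every $(\omega,t)$.
\end{Definition}

The ball $B=\{\vv:\|\vv\|_{s,2}\le n\}$ is convex. It is closed in $W^{1,2}$ by \eqref{four} and Fatou's lemma. For $\vv\in W^{1,2}$, let $\Pi\vv$ be the point of $B$ nearest to $\vv$ in the Hilbert norm $[\,\cdot\,]_0$.

\begin{Theorem}\label{thm:proj}
There are $\kappa>0$, $\beta\ge1$ and $\vartheta\in(0,1)$ with the following properties.
\begin{itemize}
\item[(i)] For $\vw\in\A_n$, the equations \eqref{S1}, \eqref{S2} with data $(r_0,\vu_0)$ have a unique adapted solution $(r,\vu)=(r[\vw],\Phi\vw)$ with paths in $C([0,T];W^{s,2})$.
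\item[(ii)] For $\vw,\vw'\in\A_n$,
\begin{align}
\tn{\Phi\vw}_s&\le\vartheta\,\tn{\vw}_s+n+1,\label{high}\\
\tn{\Phi\vw-\Phi\vw'}_0&\le\vartheta\,\tn{\vw-\vw'}_0 .\label{low}
\end{align}
\item[(iii)] There is $\vw\in\A_n$ such that $\vw=\Pi\Phi\vw$ for almost every $(\omega,t)$.
\end{itemize}
\end{Theorem}

The three parts are proved in the next three subsections.

\subsection{The linear problems}

We begin with a deterministic statement.

\begin{Lemma}\label{lem:r}
Let $\|r_0\|_{s,2}\le n$, and let $\vw\in L^2(0,T;W^{s+1,2})$ satisfy $\|\vw\|_{2,\infty}\le c_*n$ for almost every $t$. Then \eqref{S1} has a unique solution $r\in C([0,T];W^{s,2})$ with $r(0)=r_0$, and
\begin{equation}\label{r1}
\|r(t)\|_{1,\infty}\le c_0,\qquad\|r(t)\|_{s,2}\le c\Big(1+\int_0^t\|\vw\|_{s+1,2}\ds\Big),
\end{equation}
with constants independent of $r_0$ and $\vw$. If $r'$ corresponds to another such pair $(r_0',\vw')$, then
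\begin{equation}\label{r2}
\|(r-r')(t)\|_2\le c\Big(\|r_0-r_0'\|_2+\int_0^t\|\vw-\vw'\|_{1,2}\ds\Big).
\end{equation}
\end{Lemma}

\begin{proof}
First replace $r_0$ and $\vw$ by their mollifications in $x$. These satisfy the same hypotheses, and $r$ is then smooth in $x$. The function $\partial^\alpha r$ solves \eqref{T1} with
\[
g_\alpha=-\partial^\alpha\Div\vw-\big[\partial^\alpha(\vw\cdot\nabla r)-\vw\cdot\nabla\partial^\alpha r\big].
\]
For $|\alpha|\le1$ we have $\|g_\alpha\|_\infty\le c(1+\|r\|_{1,\infty})$, so \eqref{T2} and Gronwall's lemma give the first bound in \eqref{r1}. For $|\alpha|\le s$, \eqref{M2} now gives $\|g_\alpha\|_2\le c(\|\vw\|_{s+1,2}+\|r\|_{s,2})$, and the second bound follows in the same way. The difference $r-r'$ solves \eqref{T1} with $g=-(\vw-\vw')\cdot\nabla r'-\Div(\vw-\vw')$. This yields \eqref{r2} for any two solutions that obey \eqref{r1}.

By \eqref{r2}, the solutions converge in $C([0,T];L^2)$ when the mollification is removed. The limit solves \eqref{S1} and satisfies \eqref{r1}. Its derivatives of order at most $s$ solve \eqref{T1} with $g_\alpha\in L^1(0,T;L^2)$, so they are continuous in $L^2$. Uniqueness is that of \eqref{T1}.
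\end{proof}

For $\vw\in\A_n$ we define $r=r[\vw]$ path by path. By \eqref{r2}, the Fourier coefficients of $r(t)$ depend continuously on $(r_0,\vw|_{[0,t]})$, so $r$ is adapted. From \eqref{M1}, \eqref{M3}, \eqref{F} and the first bound in \eqref{r1} we get
\[
\|\vH(r,\vw)\|_{s-1,2}^2+\sum_k\|\vF_k(r,\vw)\|_{s,2}^2\le c(\kappa)\big(1+\|r\|_{s,2}^2+\|\vw\|_{s+1,2}^2\big).
\]
The right-hand side is integrable over $\Omega\times(0,T)$ by \eqref{r1}. Thus Lemma \ref{lem:heat} provides $\Phi\vw$, with $\tn{\Phi\vw}_s<\infty$. This proves (i), for any $\kappa>0$.

\subsection{The energy estimate}

We choose
\[
\kappa=(\mu+N\nu)e^{c_0},\qquad\theta=1-\mu e^{-c_0}/\kappa\in(0,1).
\]
Let $\vw\in\A_n$, $r=r[\vw]$ and $b=e^{-r}$. Then $e^{-c_0}\le b\le e^{c_0}$ and $|\nabla b|\le c$. For $\vv,\vz\in W^{1,2}$, integration by parts gives
\begin{align*}
\langle K_r\vv,\vz\rangle_0&=\int\big[(\kappa-\mu b)\nabla\vv:\nabla\vz-\nu b\Div\vv\Div\vz\big]\dx\\
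&\quad-\int\big[\mu(\nabla b\cdot\nabla)\vv+\nu(\Div\vv)\nabla b\big]\cdot\vz\dx .
\end{align*}
Every $N\times N$ matrix $A$ satisfies $(\tr A)^2\le N|A|^2$, and therefore
\[
0\le(\kappa-\mu b)|A|^2-\nu b(\tr A)^2\le\theta\kappa|A|^2 .
\]
The Cauchy--Schwarz inequality for this nonnegative quadratic form yields
\begin{equation}\label{K}
\langle K_r\vv,\vz\rangle_0\le\theta\kappa\|\nabla\vv\|_2\|\nabla\vz\|_2+c\|\nabla\vv\|_2\|\vz\|_2 .
\end{equation}

We prove \eqref{high} and \eqref{low} together. Let $r'=r[\vw']$, and use the following notation.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
 &\text{for \eqref{high}}&\text{for \eqref{low}}\\\hline
(m,\varepsilon)&(s,1)&(0,0)\\
\vv&\vw&\vw-\vw'\\
\vz&\Phi\vw&\Phi\vw-\Phi\vw'\\
\vf&\vH(r,\vw)&\vH(r,\vw)-\vH(r',\vw')\\
\vg_k&\vF_k(r,\vw)&\vF_k(r,\vw)-\vF_k(r',\vw')\\
y&1+\|r\|_{s,2}&\|r-r'\|_2
\end{array}
\]
In both cases $\vz$ solves \eqref{heat} and $\|\vz(0)\|_{m,2}\le\varepsilon n$. We claim that, for almost every $(\omega,t)$,
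\begin{align}
\langle\vf,\vz\rangle_m&\le\theta\kappa\|\nabla\vv\|_{m,2}\|\nabla\vz\|_{m,2}+c\|\vv\|_{m+1,2}\|\vz\|_{m,2}+c\,y\|\vz\|_{m+1,2},\label{e1}\\
\sum_k\|\vg_k\|_{m,2}^2&\le c\big(y^2+\|\vv\|_{m,2}^2\big).\label{e2}
\end{align}

\emph{The case $m=s$.} For $|\alpha|\le s$,
\[
\partial^\alpha\vf=K_r\partial^\alpha\vw+\big[\partial^\alpha(bL\vw)-b\,\partial^\alpha L\vw-\partial^\alpha(\vw\cdot\nabla\vw)\big]-\nabla\partial^\alpha h(r).
\]
By \eqref{M3}, $\|b\|_{s,2}+\|h(r)\|_{s,2}\le cy$. The functions $\nabla b$, $\vw$, $\nabla\vw$ and $L\vw$ are bounded by $c$. So \eqref{M2} and \eqref{M1} bound the bracket in $L^2$ by $c(\|\vw\|_{s+1,2}+y)$. We pair the identity with $\partial^\alpha\vz$, use \eqref{K} for the first term and integrate the last one by parts. Summing over $\alpha$ gives \eqref{e1}. The bound \eqref{e2} follows from \eqref{M3} and \eqref{F}.

\emph{The case $m=0$.} Here
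\[
\vf=K_r\vv+\big[(e^{-r}-e^{-r'})L\vw'-\vw\cdot\nabla\vv-\vv\cdot\nabla\vw'\big]-\nabla\big(h(r)-h(r')\big).
\]
The bracket is bounded in $L^2$ by $c(\|\vv\|_{1,2}+y)$, and $\|h(r)-h(r')\|_2\le cy$. So \eqref{e1} follows as before. The bound \eqref{e2} follows from the mean value theorem and \eqref{F}.

\medskip
Now put $V=\tn{\vv}_m$, $Z=\tn{\vz}_m$ and $I(\phi)=\big(\E\int_0^Te^{-\beta t}\phi^2\dt\big)^{1/2}$. By \eqref{norms},
\[
I(\|\nabla\vv\|_{m,2})\le(2\kappa)^{-1/2}V,\qquad I(\|\vv\|_{m,2})\le\beta^{-1/2}V,\qquad I(\|\vv\|_{m+1,2})\le cV,
\]
and likewise for $\vz$ and $Z$. Lemma \ref{lem:r} gives $y(t)^2\le c\big(\varepsilon+\int_0^t\|\vv\|_{m+1,2}^2\ds\big)$. Hence, by Fubini's theorem,
\[
I(y)\le c\beta^{-1/2}(\varepsilon+V).
\]
We insert \eqref{e1} and \eqref{e2} into \eqref{energy} and use the Cauchy--Schwarz inequality. The result is
\[
Z^2\le\big(\theta V+c\beta^{-1/2}(\varepsilon+V)\big)Z+c\beta^{-1}(\varepsilon+V)^2+(\varepsilon n)^2 .
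\]
For finite nonnegative numbers, $Z^2\le XZ+Y^2$ implies $Z\le X+Y$. Therefore
\[
Z\le\theta V+c_1\beta^{-1/2}(\varepsilon+V)+\varepsilon n,
\]
with $c_1$ independent of $\beta$. We fix $\beta$ so large that $\vartheta=\theta+c_1\beta^{-1/2}<1$. Then $Z\le\vartheta V+\varepsilon(n+1)$, which proves (ii).

\subsection{The fixed point}

The projection has two properties:
\begin{equation}\label{Pi}
[\Pi\vv-\Pi\vv']_0\le[\vv-\vv']_0,\qquad[\Pi\vv]_s\le[\vv]_s .
\end{equation}
The first holds for the projection onto any nonempty closed convex subset of a Hilbert space. For the second, let $\vz=\Pi\vv$ and suppose that $|\hat z_j|>|\hat v_j|$ for some $j$. By \eqref{four}, replacing $\hat z_j$ by $\hat v_j$ would keep $\vz$ in $B$ and move it strictly closer to $\vv$, which is impossible. So $|\hat z_j|\le|\hat v_j|$ for all $j$, and \eqref{four} gives the claim.

Let $M=(n+1)/(1-\vartheta)$ and
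\[
\mathcal X=\big\{\vw\text{ progressively measurable}:\ \vw\in B\text{ for almost every }(\omega,t),\ \tn{\vw}_s\le M\big\}.
\]
Then $0\in\mathcal X\subset\A_n$. By Fatou's lemma, $\mathcal X$ is complete for the distance $\tn{\vw-\vw'}_0$. We apply $\Pi$ at each $(\omega,t)$; this preserves progressive measurability because $\Pi$ is continuous. By \eqref{high} and \eqref{Pi}, $\Pi\Phi$ maps $\mathcal X$ into itself. By \eqref{low} and \eqref{Pi}, it is a contraction. Banach's fixed point theorem gives (iii), and Theorem \ref{thm:proj} is proved. \qed

\section{Proof of the main result}\label{sec:main}

Let the data be as in Theorem \ref{thm:main}. The events
\[
\Omega_n=\big[\|r_0\|_{s,2}+\|\vu_0\|_{s,2}<n\big]\in\mathfrak F_0
\]
increase to a set of full measure. For each $n$ we apply Theorem \ref{thm:proj} to the data $\ind_{\Omega_n}(r_0,\vu_0)$ and write $\Phi_n$ for the resulting map. The dependence of $r[\cdot]$, $\Pi$, $\kappa$, $\vartheta$, $M$ and the norms on $n$ is not displayed.

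We call $(r,\vu,\tau)$ a \emph{solution} if $(e^r,\vu,\tau)$ satisfies Definition \ref{def:loc}, except that $\tau$ may vanish. A solution remains one if $\tau$ is replaced by a smaller stopping time. The next lemma makes \eqref{high} and \eqref{low} applicable to solutions.

\begin{Lemma}\label{lem:link}
Let $(r,\vu,\tau)$ be a solution with $\tau=0$ outside $\Omega_n$. If $\vw\in\A_n$ and $\vw=\vu$ on $[0,\tau)$, then $r[\vw]=r$ and $\Phi_n\vw=\vu$ on $[0,\tau)$, almost surely.
\end{Lemma}

\begin{proof}
On $[0,\tau)$, the functions $r$ and $r[\vw]$ solve the same linear problem \eqref{T1}, so they agree. Hence $\vu$ and $\Phi_n\vw$ solve \eqref{heat} up to $\tau$ with the same $\vf$ and $\vg_k$, and with the same initial value if $\tau>0$. The stochastic integrals cancel in the difference. So its $j$-th Fourier coefficient solves $\dot\phi=-\kappa|\xi_j|^2\phi$, $\phi(0)=0$, on $[0,\tau)$, and vanishes there.
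\end{proof}

\subsection{Uniqueness}\label{ss:uniq}

Let $(r,\vu,\tau)$ and $(r',\vu',\tau')$ be solutions. Let $\zeta_n=0$ outside $\Omega_n$, and on $\Omega_n$ let
\[
\zeta_n=\tau\wedge\tau'\wedge\inf\Big\{t\le\tau\wedge\tau':\ \|(\vu,\vu')(t)\|_{s,2}+\int_0^t\|(\vu,\vu')\|_{s+1,2}^2\ds\ge n\Big\}.
\]
The fields $\vw=\ind_{[0,\zeta_n)}\vu$ and $\vw'=\ind_{[0,\zeta_n)}\vu'$ belong to $\A_n$. By Lemma \ref{lem:link} and \eqref{low},
\[
\tn{\vw-\vw'}_0=\tn{\ind_{[0,\zeta_n)}(\Phi_n\vw-\Phi_n\vw')}_0\le\vartheta\,\tn{\vw-\vw'}_0 .
\]
Thus $\vw=\vw'$, and the lemma gives $(r,\vu)=(r',\vu')$ on $[0,\zeta_n)$. Almost surely, $\zeta_n=\tau\wedge\tau'$ for large $n$. By continuity, the two solutions agree on $[0,\tau\wedge\tau']$.

In particular, two maximal solutions with life spans $\ft$ and $\ft'$ agree on $[0,\ft\wedge\ft')$. On the event $[\ft<\ft']$ we have $\ft<T$, and $\vu=\vu'$ is bounded in $W^{2,\infty}$ on $[0,\ft)$. By \eqref{blow} this event is null. By symmetry, $\ft=\ft'$ almost surely.

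\subsection{Existence of local strong solutions}

Let $\vw_n=\Pi\Phi_n\vw_n$ be given by Theorem \ref{thm:proj}(iii). On $\Omega_n$ put
\[
(r_n,\vu_n)=(r[\vw_n],\Phi_n\vw_n),\qquad\tau_n=\inf\{t\in[0,T]:\ \|\vu_n(t)\|_{s,2}\ge n\}>0 .
\]
Outside $\Omega_n$ put $(r_n,\vu_n)\equiv(r_0,\vu_0)$ and $\tau_n=0$. On $[0,\tau_n)$ the velocity $\vu_n$ lies in the ball $B$, so $\vw_n=\Pi\vu_n=\vu_n$ almost everywhere on this interval. Therefore $(r_n,\vu_n,\tau_n)$ is a solution.

By Subsection \ref{ss:uniq}, these solutions agree on their common intervals. It follows that $\tau_n\le\tau_{n+1}$, since otherwise $\vu_n$ would reach the norm $n+1$ before $\tau_n$. We set
\[
\ft=\lim_{n\to\infty}\tau_n>0,\qquad(r,\vu)=\lim_{n\to\infty}\ind_{[0,\tau_n]}(r_n,\vu_n).
\]
The pair $(r,\vu)$ is progressively measurable, and every $(r,\vu,\tau_n)$ is a solution. On $[\ft<T]$ we have $\|\vu(\tau_n)\|_{s,2}=n$ for all large $n$, so these times are distinct. Hence
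\begin{equation}\label{strict}
\tau_n<\ft\quad\text{for all }n\qquad\text{on }[\ft<T].
\end{equation}

\subsection{Existence of a maximal strong solution}

For $R\in\mn$ define the stopping time
\[
\ft_R=\ft\wedge\inf\big\{t<\ft:\ \|\vu(t)\|_{2,\infty}\ge\|\vu_0\|_{2,\infty}+R\big\}.
\]
Since $\vu$ is continuous in $W^{2,\infty}$ on $[0,\ft)$, the $\ft_R$ are strictly positive and increase to $\ft$. We claim that
\begin{equation}\label{bdd}
\sup_{t<\ft_R}\|\vu(t)\|_{s,2}<\infty\qquad\text{almost surely.}
\end{equation}

Fix $n$. Let $E_n=\Omega_n\cap[\|\vu_0\|_{2,\infty}+R\le c_*n]\in\mathfrak F_0$, and put
\[
\zeta=\ind_{E_n}\ft_R,\qquad\vw=\ind_{[0,\zeta)}\vu,\qquad\vw^l=\ind_{[0,\zeta\wedge\tau_l)}\vu\quad(l\in\mn).
\]
These fields are bounded by $c_*n$ in $W^{2,\infty}$. Moreover $\vw^l\in\A_n$, because $\vu=\vw_l\in\A_l$ on $[0,\tau_l)$. By Lemma \ref{lem:link} and \eqref{high},
\[
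\tn{\vw^l}_s=\tn{\ind_{[0,\zeta\wedge\tau_l)}\Phi_n\vw^l}_s\le\vartheta\,\tn{\vw^l}_s+n+1 .
\]
So $\tn{\vw^l}_s\le M$ for all $l$, and $\vw\in\A_n$ by monotone convergence. Lemma \ref{lem:link} now gives $\vu=\Phi_n\vw$ on every $[0,\zeta\wedge\tau_l)$, and hence on $[0,\zeta)$. But $\Phi_n\vw$ is continuous in $W^{s,2}$ on all of $[0,T]$. This proves \eqref{bdd} on $E_n$, and the $E_n$ increase to a set of full measure.

On $\Omega_l\cap[\tau_l<\ft_R]$ we have $\|\vu(\tau_l)\|_{s,2}=l$. So \eqref{bdd} implies that, almost surely,
\begin{equation}\label{reach}
\ft_R\le\tau_l\quad\text{for all sufficiently large }l .
\end{equation}
Each $(r,\vu,\ft_R\wedge\tau_l)$ is a solution, so by \eqref{reach} $(e^r,\vu,\ft_R)$ is a local strong pathwise solution. On $[\ft<T]$, \eqref{strict} and \eqref{reach} give $\ft_R<\ft$, and then $\|\vu(\ft_R)\|_{2,\infty}\ge R$ by the definition of $\ft_R$. This is \eqref{blow}. Thus $(e^r,\vu,(\ft_R)_{R\in\mn},\ft)$ is a maximal strong pathwise solution, and Theorem \ref{thm:main} is proved. \qed

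\begin{Remark}\label{rem:literal}
One can also arrange that $\vu(\ft_R)\in W^{s+1,2}$ on $[\ft_R<T]$, as mentioned in Remark \ref{rem:main}. By Fubini's theorem there is a countable dense set $D\subset(0,T)$ such that, almost surely, $(\Phi_n\vw_n)(d)\in W^{s+1,2}$ for all $n$ and all $d\in D$. On $\Omega_n$, the interval $[\tau_n,\tau_{n+1}]$ has positive length or contains $T$. So there are finite sets $D_n\subset D\cup\{T\}$ such that the sets $S_n=D_n\cap[\tau_n,\tau_{n+1}]$ satisfy $\p(\Omega_n\cap[S_n=\emptyset])\le2^{-n}$. By the Borel--Cantelli lemma and \eqref{reach}, $\bigcup_nS_n$ almost surely has a first point $\ft_R'\ge\ft_R$. This is a stopping time because $[d\in S_n]\in\mathfrak F_d$. The $\ft_R'$ increase to $\ft$ and again satisfy \eqref{reach} and \eqref{blow}, so they may replace the $\ft_R$.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{BT} A. Bensoussan, R. Temam, \'Equations stochastiques du type Navier--Stokes, \emph{J. Funct. Anal.} 13 (1973), 195--222.

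\bibitem{BFHrel} D. Breit, E. Feireisl, M. Hofmanov\'a, Compressible fluids driven by stochastic forcing: the relative energy inequality and applications, \emph{Comm. Math. Phys.} 350 (2017), 443--473.

\bibitem{BFH} D. Breit, E. Feireisl, M. Hofmanov\'a, Local strong solutions to the stochastic compressible Navier--Stokes system, \emph{Comm. Partial Differential Equations} 43 (2018), 313--345; arXiv:1606.05441.

\bibitem{BFHbook} D. Breit, E. Feireisl, M. Hofmanov\'a, \emph{Stochastically Forced Compressible Fluid Flows}, De Gruyter, 2018.

\bibitem{BH} D. Breit, M. Hofmanov\'a, Stochastic Navier--Stokes equations for compressible fluids, \emph{Indiana Univ. Math. J.} 65 (2016), 1183--1250.

\bibitem{DHZ} G. Del Sarto, M. Hieber, T. Z\"ochling, Noise-driven free boundaries in the compressible Navier--Stokes equations, arXiv:2605.07953.

\bibitem{DL} R. J. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, \emph{Invent. Math.} 98 (1989), 511--547.

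\bibitem{GHV} N. Glatt-Holtz, V. Vicol, Local and global existence of smooth solutions for the stochastic Euler equations with multiplicative noise, \emph{Ann. Probab.} 42 (2014), 80--145.

\bibitem{Hor} L. Hornung, Quasilinear parabolic stochastic evolution equations via maximal $L^p$-regularity, arXiv:1611.09241.

\bibitem{KTW} K. H. Karlsen, H. Tang, F.-Y. Wang, Stochastic Euler equations with pseudo-differential noise: continuous and discontinuous perturbations in compressible and incompressible flows, arXiv:2605.16963.

\bibitem{Kato} T. Kato, The Cauchy problem for quasi-linear symmetric hyperbolic systems, \emph{Arch. Rational Mech. Anal.} 58 (1975), 181--205.

\bibitem{Kim} J. U. Kim, On the stochastic quasi-linear symmetric hyperbolic system, \emph{J. Differential Equations} 250 (2011), 1650--1684.

\bibitem{LS} J.-L. Lions, G. Stampacchia, Variational inequalities, \emph{Comm. Pure Appl. Math.} 20 (1967), 493--519.

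\bibitem{Majda} A. Majda, \emph{Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables}, Springer, 1984.

\bibitem{Sm} S. Smith, Random perturbations of viscous compressible fluids: global existence of weak solutions, arXiv:1504.00951.

\bibitem{TW} H. Tang, F.-Y. Wang, A general framework for solving singular SPDEs with applications to fluid models driven by pseudo-differential noise, arXiv:2208.08312.

\bibitem{Taylor} M. E. Taylor, \emph{Partial Differential Equations III: Nonlinear Equations}, 2nd ed., Springer, 2011.

\end{thebibliography}

\end{document}
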